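\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}

\newcommand{\Alg}{\mathrm{Alg}_\ell}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mor}{\mathrm{mor}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
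\newcommand{\scrK}{\mathscr{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tK}{\widetilde{K}}

\begin{document}

\title{Algebraic $KK$-theory without infinite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha's matrix-unstable and Morita stable algebraic $KK$-theories are the universal excisive and polynomial homotopy invariant theories of associative algebras with, respectively, no matrix stability and stability under finite matrices. We compute both of them, for an arbitrary algebra $A$ in the first variable. If $B$ is a noetherian normal domain, the matrix-unstable spectrum of $(A,B)$ is the suspension spectrum of the simplicial mapping space $\Hom(A,B^\Delta)$. If the ground ring is a field and $B$ is noetherian of finite global dimension, the Morita stable spectrum is the homotopy invariant $K$-theory of the $A$-$B$-bimodules that are finitely generated over $B$. As an application we recover the homotopy groups of spheres, Suslin's homology in degree zero, Milnor $K$-theory and the terms of Grayson's motivic filtration from polynomial homotopy classes of algebra homomorphisms.
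\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a commutative ring with unit. The bivariant $K$-theory $kk$ of Corti\~nas and Thom \cite{CT} is universal among the homology theories of associative $\ell$-algebras that have the following properties:
\begin{enumerate}
\item[(H)] The inclusion $A\to A[t]$ induces an isomorphism.
\item[(E)] An $\ell$-linearly split extension of algebras induces a distinguished triangle.
\item[(M)] The corner inclusion $A\to M_\infty A$ induces an isomorphism.
\end{enumerate}
Garkusha \cite{Gauni} showed that a universal theory still exists if (M) is dropped, and also if it is required only for the finite matrix algebras $M_nA$. These are the \emph{matrix-unstable} and the \emph{Morita stable} algebraic $KK$-theories. In \cite{Ga} he represented them by spectra $\KK(A,B)$ and $\KK^\mor(A,B)=\colim_n\KK(A,M_nB)$, built from the simplicial mapping spaces $\Hom(A,B^\Delta)$.

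Rodr\'iguez Cirone \cite{RC} expressed all the homotopy groups of these mapping spaces as sets of polynomial homotopy classes, and deduced a short proof of Garkusha's formula
\begin{equation}\label{eq:formula}
\pi_m\KK(A,B)\cong\colim_v\,[J^vA,B^{\fS_{m+v}}_\bullet]\qquad(m\geq0).
\end{equation}
Here $JA$ is the kernel of the map from the tensor algebra of $A$ onto $A$, and $B^{\fS_n}_\bullet$ is the ind-algebra of piecewise polynomial functions on the $n$-cube that vanish on its boundary. This formula, like the later construction in \cite{RCloop}, describes the groups but does not evaluate them. For $kk$ one knows that $kk_*(\ell,B)$ is Weibel's homotopy $K$-theory of $B$ \cite[Theorem 8.2.1]{CT}, by an argument that depends on infinite matrices. For the other two theories we know of no earlier calculation, even when $A=B=\ell$.

In this paper we compute both theories. Our first result concerns the matrix-unstable one.

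\begin{thm}[Theorem \ref{thm:unst}]\label{thm:A}
Let $A$ be any $\ell$-algebra and let $B$ be a commutative unital $\ell$-algebra that is a completely integrally closed domain, for example a noetherian normal domain. Then there is a natural equivalence
\[\KK(A,B)\simeq\Sigma^\infty\Hom(A,B^\Delta).\]
\end{thm}

In particular $\KK(\ell,\ell)$ is the sphere spectrum when $\ell$ is a field or $\Z$. We prove more: the functor $J$ already acts as a suspension on the mapping spaces themselves. Together with the main theorem of \cite{RC}, this gives $[J^n\ell,\ell^{\fS_m}_\bullet]\cong\pi_m(S^n)$, and shows that the colimit \eqref{eq:formula} is attained at $v=m+2$.

Our main result concerns the Morita stable theory. Call an algebra \emph{regular} if it is unital, right noetherian and of finite right global dimension; it need not be commutative. For a regular algebra $R$, let $G(A,R)$ be Quillen's $K$-theory of the abelian category of finitely generated right $R$-modules with a left action of $A$. Let $\widetilde G(A,R)$ be its quotient by the summand of the modules on which $A$ acts by zero.

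\begin{thm}[Theorem \ref{thm:mor}]\label{thm:B}
Let $\ell$ be a field, let $A$ be any $\ell$-algebra and let $B$ be a regular $\ell$-algebra. Then there is a natural equivalence
\[\KK^\mor(A,B)\simeq\bigl|\,[q]\mapsto\widetilde G(A,B^{\Delta^q})\,\bigr|.\]
\end{thm}

Thus a theory defined by a universal property turns out to be a $K$-theory of bimodules, as in Kasparov's definition of $KK$, and the functor $J$ disappears from its description. It follows that the Morita stable theory retains the motivic weight filtration, which $kk$ forgets. The table below illustrates this for a field $\ell$, with $\sigma=(t-1)\ell[t,t^{-1}]$; see section \ref{sec:app}.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & \text{matrix-unstable} & \text{Morita stable} & kk\\ \hline
\pi_*\text{ at }(\ell,\ell) & \pi_*^s & K_*(\ell) & K_*(\ell)\\
\pi_0\text{ at }(\sigma^{\otimes w},\ell) & \Z[(\ell^\times\smallsetminus\{1\})^w] & K^M_w(\ell) & K_w(\ell)\\
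\pi_*\text{ at }(M_\infty\ell,\ell) & 0 & 0 & K_*(\ell)
\end{array}\]

Both theorems have models in topology. Theorem \ref{thm:A} corresponds to the fact, which rests on Gelfand duality, that the stable homotopy theory of $C^*$-algebras contains that of finite complexes; see \cite{Thom, ABS}. Theorem \ref{thm:B} corresponds to Segal's description of connective $K$-homology by finite-dimensional representations \cite{Segal}, which was developed in \cite{DN, Thom}. On the algebraic side, Grayson \cite{Gr} and Walker \cite{Wa} introduced the homotopy invariant $K$-theory of the bimodules that are \emph{projective} over $B$, and Garkusha and Panin \cite{GP} based their $K$-motives of varieties on it. What is new here is the identification of such a $K$-theory with the universal Morita stable theory, for every $A$.

The two theorems are proved by establishing excision in the first variable. For Theorem \ref{thm:A} this takes only an elementary lemma on extending homomorphisms from an ideal. For Theorem \ref{thm:B} we meet a difficulty. Homomorphisms into matrix algebras give bimodules that are projective over $B$, whereas our proof of excision needs all the finitely generated ones, and a bimodule of the second kind need not be a quotient of one of the first. It does become such a quotient after restriction along a suitable surjection $A'\to A$. We show that excisive theories are sheaves for the topology generated by surjections, and that Quillen's resolution theorem holds in this topology.

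The paper is organized as follows. Section \ref{sec:prelim} recalls the mapping spaces and Garkusha's spectra. Theorem \ref{thm:A} is proved in section \ref{sec:unst} and Theorem \ref{thm:B} in section \ref{sec:mor}. Section \ref{sec:app} contains the applications to zero-cycles and to Grayson's filtration.

\section{Preliminaries}\label{sec:prelim}

Algebras are associative $\ell$-algebras, not necessarily unital, and $A^+$ denotes the unitalization of $A$. We write $\Alg$ for the category of algebras in a fixed universe, regarded as a small category in a larger one. An \emph{extension} is a short exact sequence of algebras that splits as a sequence of $\ell$-modules. Limits and colimits of spaces and spectra are taken in the $\infty$-categorical sense, and $K$ means connective $K$-theory.

\subsection{Mapping spaces}\label{sec:map}
Put $B^{\Delta^q}=B[t_0,\dots,t_q]/\langle 1-\sum t_i\rangle$ and
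\[h_B(A):=\Hom(A,B^\Delta).\]
This is a simplicial set pointed by the zero homomorphism. By \cite[Theorem 3.10]{RC} there are natural bijections
\begin{equation}\label{eq:RC}
\pi_mh_B(A)\cong[A,B^{\fS_m}_\bullet]\qquad(m\geq0).
\end{equation}

For a $q$-simplex $\alpha:[q]\to[1]$ of $\Delta^1$, put $t_\alpha=\sum_{\alpha(i)=0}t_i$. Substituting $t_\alpha$ for $t$ turns polynomial homotopies into simplicial ones. We use this in two standard ways. First, an elementary homotopy $A'\to A[t]$ induces a simplicial homotopy $h_B(A)\times\Delta^1\to h_B(A')$. Second, the evaluations $\ev_0,\ev_1:B[t]^\Delta\to B^\Delta$ are simplicially homotopic through algebra homomorphisms, which are unital if $B$ is. Hence $B\mapsto|\Phi(B^\Delta)|$ is homotopy invariant for any functor $\Phi$ from algebras, or from unital algebras, to spaces or spectra.

\subsection{The $KK$-theory spectra}\label{sec:spectra}
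Let $TA=\bigoplus_{n\geq1}A^{\otimes n}$ be the tensor algebra of the $\ell$-module $A$. There is a natural extension
\[JA\longrightarrow TA\overset{\eta}\longrightarrow A.\]
A homomorphism out of $TA$ is the same thing as a linear map out of $A$. The algebra $TA$ is contractible, and hence so is $h_B(TA)$. Define
\[\kappa:h_B(A)\times\Delta^1\to h_B(TA)\]
by sending a $q$-simplex $(f,\alpha)$ to the homomorphism determined by the linear map $t_\alpha f$. Then $\kappa$ equals $\eta^*$ over the vertex $0$, and it is zero over the vertex $1$ and on $\{0\}\times\Delta^1$. Restricting to $JA$ we get a map
\[\epsilon_A:h_B(A)\wedge S^1\to h_B(JA).\]
The maps $\epsilon_{J^nA}$ make $(h_B(J^nA))_{n\geq0}$ into a prespectrum. We write $\KK(A,B)$ for the associated spectrum, and we put
\[h^\mor_B:=\colim_nh_{M_nB},\qquad\KK^\mor(A,B):=\colim_n\KK(A,M_nB),\]
with colimits taken along the corner inclusions.

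\begin{rem}\label{rem:same}
These are the spectra of \cite{Ga}. Garkusha's space $\scrK(A,B)$ is the colimit of the spaces $\Omega^n\mathit{Ex}^\infty h_B(J^nA)$ along maps $\zeta^n$. They are described in \cite[Sections 4.5 and 4.9]{RC} as classifying maps of path extensions, split by multiplication with $t_0$. Put $I=\Delta^1$. Unwinding this description, $\zeta^n$ sends $f:\sd^r(I^n\times\Delta^q)\to h_B(J^nA)$ to the composite
\[\sd^r(I^n\times I\times\Delta^q)\to\sd^r(I^n\times\Delta^q)\times I\xrightarrow{f\wedge1}h_B(J^nA)\wedge S^1\xrightarrow{\ \epsilon\ }h_B(J^{n+1}A),\]
where the first map is given by the projections and the last vertex map. So the $n$-th infinite loop space of $\KK(A,B)$ is $\scrK(J^nA,B)$, and the transition functions in \eqref{eq:formula} are suspension followed by $\epsilon$.
\end{rem}

The functor $\KK(A,-)$ is homotopy invariant by section \ref{sec:map}. The only other property of it that enters our proofs is the following.

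\begin{thm}[{\cite[Excision Theorem A]{Ga}}]\label{thm:exc}
For every algebra $A$ and every extension $B'\to B\to B''$, the sequence $\scrK(A,B')\to\scrK(A,B)\to\scrK(A,B'')$ is a fiber sequence. Consequently, so is $\KK(A,B')\to\KK(A,B)\to\KK(A,B'')$.
\end{thm}

\section{The matrix-unstable theory}\label{sec:unst}

A commutative domain $R$ with fraction field $F$ is \emph{completely integrally closed} if it contains every $z\in F$ for which there is a nonzero $d\in R$ with $dz^n\in R$ for all $n\geq1$. Noetherian normal domains have this property, and it passes from $R$ to $R[t]$; see \cite[Chapter V, \S1.4]{Bou}.

\begin{lem}\label{lem:extend}
Let $R$ be an $\ell$-algebra that is a completely integrally closed domain, and let $I$ be a two-sided ideal of an algebra $A$. Then every nonzero homomorphism $\varphi:I\to R$ extends uniquely to a homomorphism $A\to R$.
\end{lem}
\begin{proof}
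Choose $x\in I$ with $\varphi(x)\neq0$. Any extension must be given by the linear map
\[\psi:A\to F,\qquad\psi(a)=\varphi(ax)/\varphi(x),\]
and this map does restrict to $\varphi$. For $y\in I$ we have $\varphi(ya)\varphi(x)=\varphi(y)\varphi(ax)$, so that $\varphi(ya)=\varphi(y)\psi(a)$. Then $\varphi(x)\varphi(ay)=\varphi(xa)\varphi(y)=\varphi(x)\psi(a)\varphi(y)$, so that $\varphi(ay)=\psi(a)\varphi(y)$. Taking $y=bx$ gives $\psi(ab)=\psi(a)\psi(b)$. Finally $\psi(a)^n\varphi(x)=\varphi(a^nx)$ lies in $R$ for all $n\geq1$, and therefore $\psi(a)\in R$.
\end{proof}

\begin{thm}\label{thm:unst}
Let $B$ be an $\ell$-algebra that is a completely integrally closed domain. Then $\epsilon_A:h_B(A)\wedge S^1\to h_B(JA)$ is a weak equivalence for every algebra $A$, and the natural map
\[\Sigma^\infty h_B(A)\to\KK(A,B)\]
is an equivalence.
\end{thm}
\begin{proof}
Each $B^{\Delta^q}$ is a polynomial ring over $B$, so Lemma \ref{lem:extend} applies to it. Thus, for any ideal $I$ of an algebra $C$, restriction is a bijection from the $q$-simplices of $h_B(C)$ that do not vanish on $I$ to the nonzero $q$-simplices of $h_B(I)$. In other words, we have an isomorphism of simplicial sets
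\[h_B(C)/h_B(C/I)\cong h_B(I).\]
In particular $h_B(TA)/h_B(A)\cong h_B(JA)$. Now $\kappa$ induces a map from the reduced cone on $h_B(A)$ to $h_B(TA)$. Both are contractible and contain $h_B(A)$ as a simplicial subset, on which the map is the identity. Hence the induced map of quotients is a weak equivalence, and this map is $\epsilon_A$. Applying this to all the algebras $J^nA$ shows that the prespectrum defining $\KK(A,B)$ is levelwise equivalent to the suspension prespectrum of $h_B(A)$.
\end{proof}

\begin{cor}\label{cor:spheres}
Let $B$ be as in Theorem \ref{thm:unst}. For every algebra $A$ and all $m,n\geq0$ there is a natural bijection
\[[J^nA,B^{\fS_m}_\bullet]\cong\pi_m\bigl(\Sigma^nh_B(A)\bigr).\]
The transition functions in \eqref{eq:formula} are bijective for $v\geq m+2$. Moreover
\[[J^n\ell,B^{\fS_m}_\bullet]\cong\pi_m(S^n),\]
and $\KK(\ell,B)$ is the sphere spectrum.
\end{cor}
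\begin{proof}
The first assertion follows from Theorem \ref{thm:unst} and \eqref{eq:RC}. By Remark \ref{rem:same} the transition functions correspond to suspension homomorphisms. As $\Sigma^vh_B(A)$ is $(v-1)$-connected, the second assertion is Freudenthal's theorem. For the last one, note that the only idempotents of $B^{\Delta^q}$ are $0$ and $1$, so that $h_B(\ell)=S^0$.
\end{proof}

Singular commutative targets are reduced to normal ones by excision. Here is one consequence.

\begin{cor}
Let $\ell$ be a field and let $B$ be a finitely generated commutative unital $\ell$-algebra of dimension $d$. Then $\pi_n\KK(A,B)=0$ for every algebra $A$ and every $n<-d$. Moreover, $\KK(\ell,B)$ is a finite spectrum.
\end{cor}
\begin{proof}
An algebra with zero multiplication is contractible, so by Theorem \ref{thm:exc} the functor $\KK(A,-)$ vanishes on nilpotent algebras. We may therefore assume that $B$ is reduced. Its normalization $B'$ is a finite product of noetherian normal domains. By Theorems \ref{thm:exc} and \ref{thm:unst}, $\KK(A,B')$ is connective and $\KK(\ell,B')$ is a finite sum of spheres. The conductor $\mathfrak c$ is an ideal of both $B$ and $B'$, so there is a fiber sequence
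\[\KK(A,B)\to\KK(A,B')\oplus\KK(A,B/\mathfrak c)\to\KK(A,B'/\mathfrak c).\]
The two quotient rings are zero or have dimension less than $d$, and we conclude by induction.
\end{proof}

\section{The Morita stable theory}\label{sec:mor}

From now on $\ell$ is a field, so that every surjection of algebras defines an extension. A \emph{presheaf} is a contravariant functor on $\Alg$. A presheaf of spectra or of pointed spaces is \emph{reduced} if its value at the zero algebra is contractible.

\subsection{Local equivalences}
Let $\cH$ be the $\infty$-category of reduced presheaves of spectra that invert the homomorphisms $A\to A[t]$. It is closed under limits and colimits of presheaves, and it is stable and presentable. We call $E\in\cH$ a \emph{cohomology theory} if every extension $I\to A\to C$ induces a fiber sequence $E(C)\to E(A)\to E(I)$. A map $F\to F'$ of arbitrary presheaves of spectra is a \emph{local equivalence} if the map of spectra of natural transformations
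\[\Nat(F',E)\to\Nat(F,E)\]
is an equivalence for every cohomology theory $E$. Local equivalences are closed under composition, shifts, colimits and retracts.

The first lemma says how to recognize $\KK^\mor(-,B)$. The next two provide local equivalences.

\begin{lem}\label{lem:recog}
Let $E$ be a cohomology theory. Any local equivalence $\Sigma^\infty h^\mor_B\to E$ induces an equivalence $\KK^\mor(-,B)\simeq E$.
\end{lem}
\begin{proof}
Let $F\in\cH$. Since $F(TA)\simeq0$, the extension $JA\to TA\to A$ gives a natural map $\Sigma F(A)\to F(JA)$. Put
\[PF(A):=\colim_n\Sigma^{-n}F(J^nA).\]
The functor $P$ from $\cH$ to presheaves preserves colimits, and $F\to PF$ is an equivalence if $F$ is a cohomology theory. By section \ref{sec:spectra} we have $P\Sigma^\infty h_C\simeq\KK(-,C)$, naturally in $C$, and hence $P\Sigma^\infty h^\mor_B\simeq\KK^\mor(-,B)$. It remains to show that $P$ inverts local equivalences between objects of $\cH$.

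The presheaf $h_C$ is the realization of the simplicial presheaf represented by $C^\Delta$. So for $F\in\cH$ the Yoneda lemma gives
\[\Nat(\Sigma^\infty h_C,F)\simeq\Tot F(C^\Delta)\simeq F(C).\]
For an extension $\mathscr E:C'\to C\to C''$, let $Q_{\mathscr E}\in\cH$ be the cofiber of the map $\Sigma^\infty h_C/\Sigma^\infty h_{C'}\to\Sigma^\infty h_{C''}$. Then $F$ is a cohomology theory if and only if $\Nat(Q_{\mathscr E},F)\simeq0$ for all $\mathscr E$. Therefore the cofiber of a local equivalence in $\cH$ lies in the localizing subcategory generated by the $Q_{\mathscr E}$. Finally, $PQ_{\mathscr E}\simeq0$ by Theorem \ref{thm:exc}.
\end{proof}

For an $E_\infty$-monoid $X$ we write $\mathrm B^nX$ for its iterated bar constructions and $X^\gp$ for its group completion, regarded as a connective spectrum. Thus
\begin{equation}\label{eq:gp}
X^\gp\simeq\colim_n\Sigma^{-n}\Sigma^\infty\mathrm B^nX.
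\end{equation}
The next lemma is an instance of the principle, familiar from Goodwillie calculus, that linearization does not see cross effects.

\begin{lem}\label{lem:monoid}
If $X$ is a reduced presheaf of $E_\infty$-monoids, then $\Sigma^\infty X\to X^\gp$ is a local equivalence.
\end{lem}
\begin{proof}
Write $y_C=\Hom(-,C)$, pointed by the zero homomorphism. We have $y_C\times y_D=y_{C\times D}$, and $E(C\times D)\simeq E(C)\oplus E(D)$ for every cohomology theory $E$. Hence $\Nat(\Sigma^\infty(y_C\wedge y_D),E)\simeq0$. The presheaves $y_C$ generate the reduced presheaves of pointed spaces under colimits, and the smash product preserves colimits in each variable. It follows that $\Sigma^\infty(Y\vee Y')\to\Sigma^\infty(Y\times Y')$ is a local equivalence for all reduced $Y$ and $Y'$.

Now let $Y=\mathrm B^nX$. The map $\Sigma Y\to\mathrm BY$ is the realization of a simplicial map that is the inclusion of the $p$-fold wedge of $Y$ into $Y^p$ in degree $p$. So it becomes a local equivalence upon applying $\Sigma^\infty$, and the lemma follows from \eqref{eq:gp}.
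\end{proof}

Surjections of algebras are stable under composition and pullback. They generate a Grothendieck topology on $\Alg$, in which a sieve is covering if it contains a surjection. A presheaf is a sheaf precisely when it satisfies descent for the \v Cech nerve of every surjection. We stress that sheaves are not assumed to be hypercomplete.

\begin{lem}\label{lem:sheaf}
Every cohomology theory is a sheaf. If a map $X\to Y$ of presheaves of $E_\infty$-monoids becomes an equivalence of sheaves of spaces after sheafification, then $X^\gp\to Y^\gp$ is a local equivalence.
\end{lem}
\begin{proof}
Let $E$ be a cohomology theory and let $A'\to A$ be a surjection with kernel $I$ and \v Cech nerve $A_\bullet$. If $I_\bullet$ is the \v Cech nerve of $I\to0$, we have an extension of simplicial algebras $I_\bullet\to A_\bullet\to A$. It gives a fiber sequence
\[E(A)\to\Tot E(A_\bullet)\to\Tot E(I_\bullet).\]
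The surjection $I\to0$ has a section, so $I_\bullet\to0$ is a split augmented simplicial object and $\Tot E(I_\bullet)\simeq E(0)\simeq0$. This proves the first assertion.

Sheafification preserves finite products and colimits, so it inverts all the maps $\mathrm B^nX\to\mathrm B^nY$. Since every $\Omega^\infty\Sigma^mE$ is a sheaf of spaces, the maps $\Sigma^\infty\mathrm B^nX\to\Sigma^\infty\mathrm B^nY$ are local equivalences. Now use \eqref{eq:gp}.
\end{proof}

\subsection{The $K$-theory of bimodules}\label{sec:bimod}
Let $A$ be an algebra and let $R$ be a regular algebra. Write $\cM(A,R)$ for the category of pairs consisting of a finitely generated right $R$-module $M$ and a homomorphism $A\to\End_R(M)$. This is an abelian category. Taking $M$ in a fixed skeleton, it is a small category that depends strictly functorially on $A$. Let
\[\cF(A,R)\subseteq\cP(A,R)\subseteq\cM(A,R)\]
be the full exact subcategories where $M$ is, respectively, free and projective over $R$. Both are functorial in $R$ by extension of scalars.

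To extend scalars of arbitrary objects we need derived functors. Let $\cD(A,R)$ be the stable $\infty$-category of those objects in the derived category of $A^+$-$R$-bimodules that are perfect over $R$. It is contravariant in $A$ and covariant in $R$, and $\cP(A,R)\to\cD(A,R)$ is natural in both variables. Since $R$ is regular, the standard $t$-structure restricts to a bounded $t$-structure on $\cD(A,R)$ with heart $\cM(A,R)$. Barwick's theorem of the heart \cite[Theorem 6.1]{Bar} says that in this situation the map
\begin{equation}\label{eq:heart}
G(A,R)=K(\cM(A,R))\longrightarrow K(\cD(A,R))
\end{equation}
is an equivalence. It is natural in $A$, and we use it to make $G(A,R)$ functorial in $R$.

For each of these categories, the homomorphisms $0\to A\to0$ exhibit the $K$-theory at the zero algebra as a natural direct summand of the $K$-theory at $A$. We denote the complementary summand by a tilde. If $B$ is regular then so is each $B^{\Delta^q}$, by Hilbert's basis and syzygy theorems. Put
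\[\GG(A,B):=\bigl|\,[q]\mapsto\widetilde G(A,B^{\Delta^q})\,\bigr|.\]

\begin{prop}\label{prop:exc}
If $B$ is regular, then $\GG(-,B)$ is a cohomology theory.
\end{prop}
\begin{proof}
It is reduced by construction. An elementary homotopy $H:A'\to A[t]$ gives exact functors
\[\cD(A,R)\to\cD(A',R[t]),\qquad M\mapsto H^*(M[t]),\]
which are natural in $R$. Their composite with extension of scalars along $\ev_i$ is restriction along $\ev_i\circ H$. By section \ref{sec:map}, the two evaluations induce homotopic maps $\GG(A',B[t])\to\GG(A',B)$. So $\GG(-,B)$ sends homotopic homomorphisms to homotopic maps, and it belongs to $\cH$.

Realization preserves fiber sequences of spectra, so it suffices to prove excision for $\widetilde G(-,R)$ with $R$ a fixed regular algebra. We omit $R$ from the notation. Let $I$ be an ideal of $A$. Let $\cN(A)\subseteq\cM(A)$ and $\cN(I)\subseteq\cM(I)$ be the Serre subcategories of the objects annihilated by a power of $I$. Quillen's d\'evissage theorem \cite[\S5, Theorem 4]{Q}, applied to the $I$-adic filtrations, gives $G(A/I)\simeq K(\cN(A))$ and $G(0)\simeq K(\cN(I))$. By his localization theorem \cite[\S5, Theorem 5]{Q}, the rows of the following diagram are cofiber sequences of spectra:
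\[\xymatrix{G(A/I)\ar[r]\ar[d]&G(A)\ar[r]\ar[d]&K(\cM(A)/\cN(A))\ar[d]\\
G(0)\ar[r]&G(I)\ar[r]&K(\cM(I)/\cN(I))}\]
It is therefore enough to show that restriction $\cM(A)/\cN(A)\to\cM(I)/\cN(I)$ is an equivalence of categories.

For $M\in\cM(I)$ put
\[\Psi(M):=IM/\{x\in IM:Ix=0\}.\]
This is finitely generated over $R$, because $R$ is noetherian. Let $A$ act on it by
\[a\cdot\textstyle\sum b_im_i=\sum(ab_i)m_i\qquad(b_i\in I,\ m_i\in M).\]
The action is well defined: if $x=\sum b_im_i$ satisfies $Ix=0$, then $c\sum(ab_i)m_i=(ca)x=0$ for all $c\in I$. We obtain a functor $\Psi:\cM(I)\to\cM(A)$, together with natural $I$-linear maps
\begin{equation}\label{eq:zigzag}
M\longleftarrow IM\longrightarrow\Psi(M)
\end{equation}
whose kernels and cokernels are annihilated by $I$. If $M$ comes from $\cM(A)$, these maps are $A$-linear.

Each of the two Serre quotients is the localization at the morphisms whose kernel and cokernel are annihilated by a power of $I$. This class has the two-out-of-three property and is detected by restriction to $I$. By \eqref{eq:zigzag}, $\Psi$ preserves it. So $\Psi$ descends to the quotients, and \eqref{eq:zigzag} shows that it is inverse to restriction.
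\end{proof}

\begin{prop}\label{prop:res}
If $R$ is regular, then $K(\cP(-,R))\to G(-,R)$ is a local equivalence.
\end{prop}
\begin{proof}
Let $\cM_j(A)\subseteq\cM(A,R)$ be the exact subcategory of the objects of projective dimension at most $j$ over $R$. Then $\cM_0(A)=\cP(A,R)$, and $\cM_j(A)=\cM(A,R)$ once $j$ reaches the global dimension of $R$. The connected $E_\infty$-monoid $|Q\cM_j(A)|$ given by Quillen's $Q$-construction corresponds to the spectrum $\Sigma K(\cM_j(A))$. By Lemma \ref{lem:sheaf}, it suffices to show that $|Q\cM_{j-1}|\to|Q\cM_j|$ is inverted by sheafification for each $j\geq1$.

Let $\cC(A)$ be the full subcategory of $Q\cM_j(A)$ on the objects of $\cM_{j-1}(A)$. Let $\cC'(A)$ be the full subcategory on the objects that are quotients of objects of $\cM_{j-1}(A)$. We have natural functors
\[Q\cM_{j-1}(A)\longrightarrow\cC(A)\overset{f}\longrightarrow\cC'(A)\longrightarrow Q\cM_j(A).\]
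We follow the proof of the resolution theorem \cite[\S4, Theorem 3]{Q}. The subcategory $\cM_{j-1}(A)$ is closed under extensions and under admissible subobjects in $\cM_j(A)$. Using only these two properties, Quillen proves that the first functor is a homotopy equivalence. He also proves that the comma category $M\backslash f$ is homotopy equivalent to the category of admissible epimorphisms $N\to M$ with $N\in\cM_{j-1}(A)$. For $M\in\cC'(A)$ the latter category has an object $N_0\to M$, and it is contracted by the natural maps $N\leftarrow N\times_MN_0\to N_0$. So $f$ is a homotopy equivalence by Quillen's Theorem A.

It remains to consider the last functor. Let $M\in\cM_j(A)$, choose a surjection of $R$-modules $\pi:R^m\to M$, and put
\[A':=\{(a,u)\in A\times\End_R(R^m):\pi u=a\pi\}.\]
This is an algebra, and $A'\to A$ is surjective because $R^m$ is projective. The algebra $A'$ acts on $R^m$, and $\pi$ is $A'$-linear. Hence the restriction of $M$ to $A'$ lies in $\cC'(A')$. Composing finitely many such surjections, we see that every $p$-simplex of the nerve of $Q\cM_j(A)$ lies in the nerve of $\cC'$ after restriction along a surjection.

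Thus, in each simplicial degree, the nerve of $\cC'\to Q\cM_j$ is a monomorphism of presheaves of sets whose pullback to any representable presheaf is a covering sieve. Such a map is a colimit of inclusions of covering sieves, so sheafification inverts it. As sheafification preserves colimits, it also inverts $|\cC'|\to|Q\cM_j|$.
\end{proof}

The next proposition relates bimodules to homomorphisms into matrix algebras. Its second step is a case of Grayson's comparison between direct sum and exact $K$-theory \cite[\S10]{Gr}; we include a proof.

\begin{prop}\label{prop:free}
Let $B$ be regular. The space $h^\mor_B(A)$ has an $E_\infty$-monoid structure, natural in $A$, for which there is a natural equivalence
\[h^\mor_B(A)^\gp\simeq\bigl|\,[q]\mapsto\tK(\cP(A,B^{\Delta^q}))\,\bigr|.\]
\end{prop}
\begin{proof}
We may assume that $B\neq0$. Free modules over the noetherian rings $B^{\Delta^q}$ then have a well defined rank. Write $i$ for the groupoid of isomorphisms of a category, and consider the following $E_\infty$-monoid under direct sum:
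\[Z(A):=\bigl|\,[q]\mapsto i\cF(A,B^{\Delta^q})\,\bigr|\simeq\coprod_{n\geq0}h_{M_nB}(A)_{hGL_n(B^\Delta)}.\]
Here the simplicial group $GL_n(B^\Delta)$ acts by conjugation. We have natural monoid maps $Z(0)\to Z(A)\to Z(0)$ whose composite is the identity.

\emph{Step 1: inverting the trivial module.} Let $x\in Z(0)$ be the free module of rank one. The cyclic permutation of $x^{\oplus3}$ is a product of elementary matrices, so it is connected to the identity in $GL_3(B^\Delta)$. Under this condition the localization $Z(A)[x^{-1}]$ is the mapping telescope of the operation of adding $x$; see \cite[Proposition 5.1]{BEHKSY}. Let $X(A)$ be the fiber over the unit of the monoid map $Z(A)[x^{-1}]\to Z(0)[x^{-1}]$. The fiber of $Z(A)\to Z(0)$ over $x^{\oplus n}$ is $h_{M_nB}(A)$, and adding $x$ induces the corner inclusion. Since fibers commute with filtered colimits, we get a natural equivalence
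\[X(A)\simeq h^\mor_B(A).\]
This gives the monoid structure.

The monoid $Z(0)[x^{-1}]$ is grouplike, because $x$ generates $\pi_0Z(0)$. Hence the sum map $X(A)\times Z(0)[x^{-1}]\to Z(A)[x^{-1}]$ is an equivalence on each fiber over $Z(0)[x^{-1}]$, and so it is an equivalence. Upon group completion we obtain
\[Z(A)^\gp\simeq X(A)^\gp\oplus Z(0)^\gp.\]

\emph{Step 2: exact sequences.} We claim that $Z(A)^\gp\to|K(\cF(A,B^\Delta))|$ is an equivalence. On first deloopings, this is the realization of a map from the bar construction of $Z(A)$ to Waldhausen's $S_\bullet$-construction. So it suffices to show that the direct sum map
\begin{equation}\label{eq:Sp}
Z(A)^p\longrightarrow\bigl|\,[q]\mapsto iS_p\cF(A,B^{\Delta^q})\,\bigr|
\end{equation}
is an equivalence for each $p$. For $\mathbf n=(n_1,\dots,n_p)$, let $U_{\mathbf n}$ be the algebra of block upper triangular matrices over $B$ with these block sizes, and let $D_{\mathbf n}$ be its block diagonal subalgebra. A filtered $B^{\Delta^q}$-module with free subquotients of ranks $n_1,\dots,n_p$ is unique up to isomorphism, and its endomorphism algebra is $U_{\mathbf n}^{\Delta^q}$. Therefore \eqref{eq:Sp} is the disjoint union of the maps
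\[h_{D_{\mathbf n}}(A)_{h(D_{\mathbf n}^\Delta)^\times}\longrightarrow h_{U_{\mathbf n}}(A)_{h(U_{\mathbf n}^\Delta)^\times}.\]
Multiplying the block in position $(a,b)$ by $t^{b-a}$ shows that $D_{\mathbf n}\to U_{\mathbf n}$ is a homotopy equivalence of unital algebras. By section \ref{sec:map} it induces equivalences on the mapping spaces and on the simplicial groups of units. This proves the claim. Together with Step 1, it gives $X(A)^\gp\simeq|\tK(\cF(A,B^\Delta))|$.

\emph{Step 3: cofinality.} Put $R=B^{\Delta^q}$. For $M\in\cP(A,R)$, choose a finitely generated $R$-module $N$ such that $M\oplus N$ is free, and let $A$ act on $N$ by zero. This shows that the extension closed subcategory $\cF(A,R)$ is cofinal in $\cP(A,R)$. By the cofinality theorem \cite[IV.6.4.1]{We}, the inclusion is bijective on $K_n$ for $n>0$ and injective on $K_0$. The same then holds on the reduced summands. If $M_0$ denotes $M$ with the zero action, the group $\tK_0(\cP(A,R))$ is generated by the classes
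\[[M]-[M_0]=[M\oplus N]-[M_0\oplus N],\]
and these come from $\tK_0(\cF(A,R))$. Hence $\tK(\cF(A,R))\to\tK(\cP(A,R))$ is an equivalence, which finishes the proof.
\end{proof}

\begin{thm}\label{thm:mor}
Let $\ell$ be a field and let $B$ be a regular $\ell$-algebra. For every algebra $A$ there is a natural equivalence
\[\KK^\mor(A,B)\simeq\GG(A,B).\]
It sends the class of $f:A\to M_nB$ to the class of $B^n$ with $A$ acting through $f$, minus the class of $B^n$ with the zero action.
\end{thm}
\begin{proof}
Consider the following maps of presheaves of spectra:
\[\Sigma^\infty h^\mor_B\longrightarrow(h^\mor_B)^\gp\simeq\bigl|\tK(\cP(-,B^\Delta))\bigr|\longrightarrow\bigl|\tK(\cD(-,B^\Delta))\bigr|=\GG(-,B).\]
The equivalence in the middle is that of Proposition \ref{prop:free}. The first map is a local equivalence by Lemma \ref{lem:monoid}. In each simplicial degree, the last map is a retract of a local equivalence by Proposition \ref{prop:res} and \eqref{eq:heart}; so it is a local equivalence too. By Proposition \ref{prop:exc}, $\GG(-,B)$ is a cohomology theory, and Lemma \ref{lem:recog} applies. The description of the image of $f$ follows from Step 1 above.
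\end{proof}

\section{Zero-cycles and Grayson's filtration}\label{sec:app}

In this section $\ell$ is still a field. If $A$ is unital, the idempotent $1\in A$ splits $\cM(A,R)$ as the product of the category of unital bimodules and the category $\cM(0,R)$. So $\widetilde G(A,R)$ is then the $K$-theory of the unital bimodules that are finitely generated over $R$.

\begin{cor}\label{cor:basic}
Let $A$ be an algebra and let $B$ be a regular algebra.
\begin{enumerate}
\item The spectrum $\KK^\mor(A,B)$ is connective, and
\[\pi_0\KK^\mor(A,B)\cong\operatorname{coker}\bigl(\ev_0-\ev_1:\widetilde G_0(A,B[t])\to\widetilde G_0(A,B)\bigr).\]
\item If $A$ is unital and finite-dimensional, then $\KK^\mor(A,B)$ is the $K$-theory of the finitely generated right $A^\op\otimes B$-modules. In particular $\KK^\mor(\ell,B)\simeq K(B)$.
\item If $B$ is commutative, and $A$ is simple and satisfies no polynomial identity, then $\KK^\mor(A,B)\simeq0$.
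\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is immediate from Theorem \ref{thm:mor}. In (2), a bimodule is finitely generated over $B^{\Delta^q}$ if and only if it is finitely generated over $(A^\op\otimes B)^{\Delta^q}$. So the assertion follows from the homotopy invariance of $G$-theory for noetherian rings \cite[\S6, Theorem 8]{Q}. For (3), let $M$ be a finitely generated module over a commutative ring $R$. Then $\End_R(M)$ is a quotient of a subalgebra of some $M_m(R)$, so it satisfies a polynomial identity. Hence $A$ acts on $M$ by zero, and $\widetilde G(A,R)\simeq0$.
\end{proof}

Part (3) applies to $M_\infty\ell$ and, in characteristic zero, to the Weyl algebras. In particular, stability under finite matrices does not imply (M), even in the presence of (H) and (E).

Recall from \cite{SV} that the Suslin homology group $H^S_0(X)$ of a variety $X$ is the group of zero-cycles on $X$ modulo the cycles $Z(0)-Z(1)$. Here $Z$ runs over the integral curves in $X\times\mathbb A^1$ that are finite and surjective over $\mathbb A^1$, and $Z(i)$ is the cycle of the fiber over $i$.

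\begin{cor}
If $A$ is a finitely generated commutative unital algebra, then $\pi_0\KK^\mor(A,\ell)\cong H^S_0(\operatorname{Spec}A)$.
\end{cor}
\begin{proof}
Put $X=\operatorname{Spec}A$. The group $\widetilde G_0(A,\ell)$ is free on the closed points of $X$. The group $\widetilde G_0(A,\ell[t])$ is generated by the classes $[\mathcal O_Z]$, where $Z\subseteq X\times\mathbb A^1$ is closed, integral and finite over $\mathbb A^1$. If $Z$ is a point, the kernel and the cokernel of $t-i$ on $\mathcal O_Z$ have the same class, so that $\ev_i[\mathcal O_Z]=0$. If $Z$ is a curve, it is flat over $\mathbb A^1$ and $\ev_i[\mathcal O_Z]=Z(i)$. Now apply Corollary \ref{cor:basic}(1).
\end{proof}

\subsection{Grayson's filtration}
For a commutative ring $R$ and a finite set $S$, consider the exact category of finitely generated projective $R$-modules with commuting automorphisms indexed by $S$. Inserting identity automorphisms makes the $K$-theories of these categories, for $S\subseteq\{1,\dots,w\}$, into a cube. Write $K(R,\mathbf G_m^{\wedge w})$ for its total cofiber. For a commutative regular ring $B$, Grayson \cite{Gr} constructed a tower
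\[\cdots\to W^2(B)\to W^1(B)\to W^0(B)\simeq K(B),\qquad W^w(B)\simeq\Sigma^w\bigl|K(B^\Delta,\mathbf G_m^{\wedge w})\bigr|.\]
Suslin \cite{Su} proved that, if $B$ is a local ring of a smooth variety over a field, then $\pi_n(W^w/W^{w+1})$ is the motivic cohomology group $H^{2w-n}(B,\Z(w))$. Recall that $\sigma=(t-1)\ell[t,t^{-1}]$.

\begin{cor}\label{cor:grayson}
Let $B$ be a commutative regular algebra and let $w\geq0$. Then
\[W^w(B)\simeq\Sigma^w\KK^\mor(\sigma^{\otimes w},B).\]
If $B$ is a local ring of a smooth variety over a field, there is a long exact sequence
\[\cdots\to\pi_{n-1}\KK^\mor(\sigma^{\otimes(w+1)},B)\to\pi_n\KK^\mor(\sigma^{\otimes w},B)\to H^{w-n}(B,\Z(w))\to\cdots.\]
For every field extension $F$ of $\ell$, the Milnor $K$-groups of $F$ are given by
\[K^M_w(F)\cong\pi_0\KK^\mor(\sigma^{\otimes w},F)\cong\colim_{v,n}\,[J^v(\sigma^{\otimes w}),(M_nF)^{\fS_v}_\bullet].\]
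\end{cor}
\begin{proof}
Put $A_S=\ell[t_i^{\pm1}:i\in S]$. By Proposition \ref{prop:exc}, applied repeatedly to the extension $\sigma\to\ell[t^{\pm1}]\to\ell$, the spectrum $\GG(\sigma^{\otimes w},B)$ is the total cofiber of the cube $S\mapsto\GG(A_S,B)$.

Let $R=B^{\Delta^q}$, and let $M$ be a unital $A_S$-$R$-bimodule that is finitely generated over $R$. By the Cayley--Hamilton theorem, there are monic polynomials $p_i$ and $r_i$ over $R$ such that $p_i(t_i)$ and $r_i(t_i^{-1})$ annihilate $M$. For large $N$, the polynomial
\[f_i(t)=t^Np_i(t)+t^{\deg r_i}r_i(t^{-1})\]
is monic with constant term $1$, and $f_i(t_i)$ annihilates $M$. So $M$ is a quotient of a finite sum of copies of $(A_S\otimes R)/\langle f_i(t_i):i\in S\rangle$, which is finitely generated and free over $R$. The ordinary resolution theorem now gives $\tK(\cP(A_S,R))\simeq\widetilde G(A_S,R)$. Together with Theorem \ref{thm:mor}, this proves the first assertion.

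The long exact sequence follows from Suslin's theorem. Taking $n=0$ in it and using Corollary \ref{cor:basic}(1), we get $\pi_0\KK^\mor(\sigma^{\otimes w},F)\cong H^w(F,\Z(w))$. This group is $K^M_w(F)$ by the theorem of Nesterenko--Suslin and Totaro; see \cite[Theorem 5.1]{MVW}. The last isomorphism comes from \eqref{eq:formula}.
\end{proof}

\begin{exa}
We complete the table of the introduction. Its middle column is given by Corollaries \ref{cor:basic} and \ref{cor:grayson}. By Lemma \ref{lem:extend}, a nonzero homomorphism $\sigma^{\otimes w}\to\ell^{\Delta^q}$ is evaluation at a unique $w$-tuple of units different from $1$, and these units are constant. Also, every homomorphism $M_\infty\ell\to\ell^{\Delta^q}$ is zero. So the first column follows from Theorem \ref{thm:unst} and Corollary \ref{cor:spheres}. The last column follows from \cite[Theorem 8.2.1]{CT} and the fundamental theorem of \cite[Section 7]{CT}, which says that tensoring with $\sigma$ is inverse to the loop functor of $kk$.

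The same fundamental theorem gives $kk_{-1}(\sigma,\ell)\cong\Z$, whereas $\pi_{-1}\KK^\mor(\sigma,\ell)=0$. Thus the Morita stable theory differs from $kk$ already on finitely generated commutative algebras.
\end{exa}

\begin{rem}
Our results leave two cases open. Theorems \ref{thm:A} and \ref{thm:B} describe the first term and the colimit of the sequence of spectra $\KK(A,M_nB)$, but we have no formula for the terms with $1<n<\infty$. Also, the proof of Theorem \ref{thm:B} uses both that $B$ is noetherian and that it has finite global dimension. We do not know whether $\KK^\mor(\ell,B)$ agrees with the homotopy $K$-theory of $B$ for every algebra $B$.
\end{rem}

\end{document}
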